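\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Short Cycles and Trimmed Exponentials]{Short Cycles in the Galois Groups of Trimmed Exponentials and Laguerre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker and Ben-Porath proved that for almost all $m\leq x$ the trimmed exponentials $\sum_{j=0}^{k} X^j/(m-k+j)!$ have Galois group $S_k$, simultaneously for all $8\leq k\leq x^{o(1)}$. Their proof rests on primes in short intervals. We give a short elementary proof that needs no theorem on the distribution of primes and covers all degrees $1\leq k\leq x^{o(1)}$. We also prove the companion theorem on generalized Laguerre polynomials.
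\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\QQ[X]$ be a separable polynomial of degree $k$. We write $G_f$ for the Galois group of its splitting field, regarded as a subgroup of $S_k$ through its action on the roots. One expects $G_f=S_k$ unless there is a visible obstruction, but confirming this for an explicit family can be hard.

The classical example is the Taylor polynomial of degree $k$ of the exponential function. Its group was found by Schur \cite{Schur30} in 1930: it is $A_k$ if $4\mid k$ and $S_k$ otherwise. Bary-Soroker and Ben-Porath \cite{BB} considered the \emph{trimmed exponentials}
\[
    f_{n,m}(X)=\sum_{j=0}^{m-n}\frac{X^j}{(n+j)!},\qquad m>n\geq 1,
\]
and conjectured that the group is always $S_{m-n}$. Their main theorem confirms this, with probability tending to $1$, for a random $m\leq x$ and all degrees $8\leq m-n\leq x^{o(1)}$. The purpose of this paper is to give a simpler proof of that theorem, in the following slightly stronger form.

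\begin{thm}\label{thm-main}
Let $2\leq\kappa\leq x$ be integers and let $m$ be uniformly distributed in $\{1,\ldots,x\}$. Then
\[
    \PP\left(m>\kappa \textnormal{ and } G_{f_{m-k,m}}=S_k \textnormal{ for all } 1\leq k\leq\kappa\right)
    =1-O\Big(\frac{\log\kappa}{\log x}\Big),
\]
with an absolute implied constant. In particular, the probability tends to $1$ if $\kappa=x^{o(1)}$.
\end{thm}

The proof in \cite{BB} looks for a cycle of prime length between $k/2$ and $k-2$, in order to apply a theorem of Jordan. To find one for every $k$, it splits the degrees $k\geq 8$ into two ranges, each with its own Newton polygon and its own probability estimate, and in both it uses the theorem of Baker, Harman and Pintz \cite{BHP} on primes in short intervals.

We look instead for a cycle that is \emph{short}, and we do not ask that its length be prime. A large prime dividing $n+j$ exactly once gives a $j$-cycle. Almost every integer has such a prime factor, so by a greedy covering argument, for almost every $m$, nine tenths of the integers in \emph{every} interval ending at $m$ have one. This yields cycles of lengths $k$, $k-1$, $k-2$ and a cycle of length less than $k/10+2$, and a commutator computation then gives $S_k$. Primes in short intervals, the two ranges, Newton polygons and Jordan's theorem are no longer needed. Beyond basic Galois theory, the proof uses only Hensel's lemma and Eisenstein's criterion over $p$-adic fields.

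A closely related family is that of the \emph{generalized Laguerre polynomials}, which for an integer $n\geq 0$ are given by
\[
    L_k^{(n)}(X)=\sum_{j=0}^k\binom{n+k}{k-j}\frac{(-X)^j}{j!}.
\]
Much of the work on both families fixes $n$ and lets $k$ grow. In 2002, Filaseta and Lam \cite{FL} proved that $L_k^{(n)}$ is then eventually irreducible, and in 2005, Hajir \cite{Hajir} proved that its group eventually contains $A_k$. In 2026, Weinbaum \cite{Weinbaum} proved that for each fixed $n\geq1$ the group of $f_{n,n+k}$ is $S_k$ for a set of $k$ of density one.

Our proof of Theorem~\ref{thm-main} applies equally to $L_k^{(m-k)}$. One may also choose $n$ at random in place of $m=n+k$:

\begin{thm}\label{thm-Laguerre}
Let $n$ be uniformly distributed in $\{1,\ldots,x\}$ and let $\kappa=x^{o(1)}$. Then
\[
    \lim_{x\to\infty}\PP\left(G_{L_k^{(n)}}=G_{f_{n,n+k}}=S_k \textnormal{ for all } 1\leq k\leq\kappa\right)=1.
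\]
\end{thm}

This contains \cite[Theorem~2]{BB}. The argument given for that theorem in the arXiv version of \cite{BB} treats $L_k^{(m-k)}$ with $m$ random. As $k$ varies, this is a different statement, since $n+k$ need not have a large prime factor for every $k$. We therefore add an irreducibility argument in Section~\ref{sec-irreducible}. It plays no part in Theorem~\ref{thm-main}.

\subsection*{Sources of the ideas}
The use of large primes that divide $m,m-1,\ldots$ exactly once comes from \cite{BB}. So does the method of Lemma~\ref{lem-count}, which is credited there to Koukoulopoulos. For $f_{n,m}$, the proof of Proposition~\ref{prop-cycle} is the one given by Weinbaum \cite[\S3.2]{Weinbaum} when $n+j$ is itself the prime. Lemma~\ref{lem-cover} is the discrete one-sided form of the maximal inequality of Hardy and Littlewood \cite{HL}. Proposition~\ref{prop-group} is a weak form of a theorem of Bochert \cite{Bochert}, proved by his method; see \cite{Schomburg} for a modern account. What we add is the observation that the maximal inequality supplies the short cycle that Bochert's argument needs, in all degrees at once. Each of these ingredients is proved below.

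\section{Proof of Theorems~\ref{thm-main} and \ref{thm-Laguerre}}
Here we derive Theorem~\ref{thm-main} from three propositions, and Theorem~\ref{thm-Laguerre} with the help of a fourth. All four are proved in Section~\ref{sec-proofs}.

Given $n,k\geq1$, we put $m=n+k$ and let $F=F_{n,k}$ denote either of the polynomials $m!f_{n,m}(X)$ and $k!L_k^{(n)}(-X)$. These normalizations do not affect the Galois group. Thus
\begin{equation}\label{eq-F}
    F=\sum_{j=0}^k a_j\,(n+j+1)(n+j+2)\cdots(n+k)\,X^j,
\end{equation}
where $a_j=1$ in the first case and $a_j=\binom kj$ in the second. In both cases $F\in\ZZ[X]$ is monic and $F(0)=(n+1)\cdots(n+k)$.

Throughout, $\kappa$ is an integer with $2\leq\kappa\leq x$, the letter $p$ denotes a prime, and intervals are intervals of integers. We call a positive integer $b$ \emph{good} if $v_p(b)=1$ for some $p>\kappa$, and \emph{bad} otherwise. By a \emph{$j$-cycle} we mean a permutation that permutes $j$ points cyclically and fixes all the others.

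Good integers give cycles:

\begin{prop}\label{prop-cycle}
Let $1\leq j\leq k\leq\kappa$. If $n+j$ is good, then $F$ is separable and $G_F$ contains a $j$-cycle.
\end{prop}

Near a random integer, bad integers are sparse at every scale:

\begin{prop}\label{prop-sparse}
Let $C\geq1$ and let $m$ be uniformly distributed in $\{1,\ldots,x\}$. With probability $1-O(C\log\kappa/\log x)$, for all $1\leq k\leq\kappa$ each of the intervals $(m-k,m]$ and $(m,m+k]$ contains fewer than $k/C$ bad integers.
\end{prop}

An element of small support forces a large group:

\begin{prop}\label{prop-group}
Let $k\geq3$ and let $G\leq S_k$ be $3$-transitive. If some nontrivial element of $G$ moves fewer than $k/10+2$ points, then $G\geq A_k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $m$ satisfy the conclusion of Proposition~\ref{prop-sparse} with $C=10$. Then $m$ is good, so $m>\kappa$. Let $1\leq k\leq\kappa$ and $n=m-k$. By Proposition~\ref{prop-cycle}, $G_F$ contains a $k$-cycle, which settles $k\leq2$.

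Let $k\geq3$. Since $(m-3,m]$ contains no bad integer, $G_F$ contains cycles of lengths $k$, $k-1$ and $k-2$. These show in turn that $G_F$ is transitive, $2$-transitive and $3$-transitive. Let $j\geq2$ be minimal with $n+j$ good. The $j-2$ integers strictly between $n+1$ and $n+j$ are bad and lie in $(m-k,m]$, so $j<k/10+2$. As $G_F$ contains a $j$-cycle, Proposition~\ref{prop-group} gives $G_F\geq A_k$. One of the cycles of lengths $k$ and $k-1$ is odd, so $G_F=S_k$.
\end{proof}

When $n$ is the random parameter, $n+k$ may be bad, and we need a substitute for the $k$-cycle:

\begin{prop}\label{prop-irreducible}
Let $n$ be uniformly distributed in $\{1,\ldots,x\}$ and let $\kappa=x^{o(1)}$. With probability tending to $1$, the polynomial $F_{n,k}$ is irreducible for all $1\leq k\leq\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-Laguerre}]
By Propositions~\ref{prop-sparse} and \ref{prop-irreducible}, we may assume that for all $k\leq\kappa$ the group $G=G_F$ is transitive and $(n,n+k]$ contains fewer than $k/10$ bad integers. Let $2\leq k\leq\kappa$. Since $n+2$ is good, $G$ contains a transposition. Write $a\sim b$ if $a=b$ or $(a\,b)\in G$. This is a $G$-invariant equivalence relation on the roots, and its classes have a common size $r\geq2$. If $r=k$, then $G=S_k$.

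Otherwise $r\leq k/2$, and so $k\geq4$. Let $\sigma\in G$ be a $j$-cycle with $j>k/2$. A class that meets the support of $\sigma$ is too small to contain it. Hence this class is not preserved by $\sigma$, and it contains no fixed point of $\sigma$. The support is therefore a union of classes, so $r\mid j$. By Proposition~\ref{prop-cycle}, $n+j$ is bad whenever $k/2<j\leq k$ and $r\nmid j$. There are at least $\lfloor k/4\rfloor>k/10$ such $j$, a contradiction.
\end{proof}

\section{Tame Ramification}
The following standard lemma is the source of all our cycles.

\begin{lem}\label{lem-tame}
Let $f\in\ZZ[X]$ be monic with $v_p(f(0))=1$. Suppose that $f\equiv X^ju\pmod p$, where $p\nmid j$ and $u\in\FF_p[X]$ is separable with $u(0)\neq0$. Then $f$ is separable and $G_f$ contains a $j$-cycle.
\end{lem}

\begin{proof}
Let $K/\QQ_p$ be a finite unramified extension over whose residue field $u$ and $X^j-1$ split. By Hensel's lemma, $K$ contains the $j$-th roots of unity, and $f=EU$ with $E,U\in\ZZ_p[X]$ monic, $E\equiv X^j$, $U\equiv u$, and $U$ a product of distinct linear factors over $K$. As $U(0)$ is a unit, $E$ is Eisenstein over $K$. In particular $f$ is separable.

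Let $\theta$ be a root of $E$ and put $\pi=-E(0)$. The equation $E(\theta)=0$ reads $\theta^j=\pi w$ with $w\equiv1\pmod\theta$, and $w$ is a $j$-th power in $K(\theta)$ by Hensel's lemma. So $K(\theta)=K(\pi^{1/j})$ is cyclic over $K$, and it is the splitting field of $f$ over $K$. A generator of its Galois group permutes the $j$ roots of $E$ transitively and fixes the roots of $U$. It is thus a $j$-cycle in $G_f$.
\end{proof}

\section{Bad Integers}
We first count the bad integers, and then the intervals in which they accumulate.

\begin{lem}\label{lem-count}
For $y\geq2$, the set $B$ of bad integers in $[1,y]$ has size $O(y\log\kappa/\log y)$.
\end{lem}

\begin{proof}
From $\kappa^\kappa\geq\kappa!\geq\prod_{p\leq\kappa}p^{\lfloor\kappa/p\rfloor}\geq\prod_{p\leq\kappa}p^{\kappa/(2p)}$ we get $\sum_{p\leq\kappa}\frac{\log p}p\leq2\log\kappa$. If $b$ is bad, then each of its prime factors is either at most $\kappa$ or repeated, so
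\[
    \log b\leq\sum_{p\leq\kappa,\ p\mid b}\log p+2\sum_{e\geq2,\ p^e\mid b}\log p.
\]
We sum over $B$, noting that all but at most $\sqrt y$ of its elements exceed $\sqrt y$:
\[
    (|B|-\sqrt y)\,\frac{\log y}2
    \leq y\sum_{p\leq\kappa}\frac{\log p}p+2y\sum_p\frac{\log p}{p(p-1)}
    =O(y\log\kappa).\qedhere
\]
\end{proof}

\begin{lem}\label{lem-cover}
Let $B\subset\ZZ$ be finite and let $C\geq1$. Call a nonempty interval $I$ \emph{dense} if $|I|\leq C|I\cap B|$. Then at most $C|B|$ integers occur as the largest element of a dense interval. The same holds for the smallest element.
\end{lem}

\begin{proof}
Let $M$ be the set of largest elements of dense intervals. It is finite, as dense intervals meet $B$ and have bounded length. Choose a dense interval ending at $\max M$, then one ending at the largest point of $M$ not yet covered, and so on. The chosen intervals $I$ are disjoint and cover $M$, so
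\[
    |M|\leq\sum_I|I|\leq C\sum_I|I\cap B|\leq C|B|.
\]
The last assertion follows by reflection.
\end{proof}

\section{Proof of the Propositions}\label{sec-proofs}

\begin{proof}[Proof of Proposition~\ref{prop-cycle}]
Take $p>\kappa$ with $v_p(n+j)=1$. As $p>k$, it divides neither $j$, nor any $a_i$, nor any other integer in $(n,n+k]$. So \eqref{eq-F} gives $v_p(F(0))=1$ and $F\equiv X^ju\pmod p$ with $u(0)\neq0$. By Lemma~\ref{lem-tame}, it remains to check that $u$ has no nonzero multiple root in $\overline{\FF}_p$.

For the trimmed exponential, $n\equiv-j\pmod p$ gives
\[
    u=(k-j)!\sum_{i=0}^{k-j}\frac{X^i}{i!}.
\]
Hence $u-u'=X^{k-j}$, and the claim follows.

For the Laguerre polynomial, comparing coefficients in \eqref{eq-F} gives Laguerre's equation $XF''=kF-(n+1+X)F'$. Suppose that $F\bmod p$ has a nonzero root of multiplicity $\mu\geq2$. Since $\mu\leq k<p$, the left side vanishes there to order exactly $\mu-2$, while the right side vanishes to order at least $\mu-1$. This is impossible.
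\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sparse}]
Let $B$ be the set of bad integers in $[1,2x]$. If the conclusion fails, then $m$ is the largest element, or $m+1$ is the smallest element, of a dense interval. By Lemmas~\ref{lem-cover} and \ref{lem-count}, this happens for at most $2C|B|=O(Cx\log\kappa/\log x)$ values of $m$.
\end{proof}

\subsection{Elements of Small Support}

\begin{proof}[Proof of Proposition~\ref{prop-group}]
Choose $1\neq\sigma\in G$ whose support $S$ has minimal size $s$, so that $s<k/10+2<k$. If $s\leq3$, then $\sigma$ is a transposition or a $3$-cycle. By $3$-transitivity $G$ contains all transpositions or all $3$-cycles, and we are done. Suppose that $s\geq4$.

Fix $a\in S$ and put $b=\sigma(a)\in S$. Choose $g$ uniformly from the nonempty set
\[
    \{g\in G: a\in gS,\ b\notin gS\}.
\]
This set is invariant under left multiplication by the pointwise stabilizer of $\{a,b\}$, which is transitive on the other $k-2$ points. So each of those points lies in $gS$ with probability $(s-1)/(k-2)$. Hence for some $g$ the set $\Delta=S\cap gS$ satisfies
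\[
    |\Delta|\leq1+\frac{(s-1)(s-2)}{k-2}.
\]

The element $\tau=g\sigma g^{-1}$ has support $gS$, which $\sigma$ does not preserve. Therefore $\sigma\tau\sigma^{-1}\tau^{-1}\neq1$. This commutator fixes every $z\notin\Delta\cup\sigma\Delta\cup\tau\Delta$. Indeed, one of $\sigma,\tau$ fixes $z$, say $\tau$. Then $\sigma^{-1}z$ is either $z$ or a point of $S\setminus\Delta$, so $\tau$ fixes it too, and $\sigma^{-1}\tau^{-1}z=\tau^{-1}\sigma^{-1}z$. The other case is symmetric.

By minimality $s\leq3|\Delta|$. Since $s-1\leq3(s-3)$, we obtain
\[
    k-2\leq\frac{3(s-1)(s-2)}{s-3}\leq9(s-2).
\]
Thus $k\leq10(s-2)$, contradicting $s<k/10+2$.
\end{proof}

The proof of Theorem~\ref{thm-main} is now complete.

\begin{rem}
The discussion of small degrees in \cite[\S5.2]{BB} leaves out $k=6$, because of the subgroup $\mathrm{PGL}_2(\FF_5)\leq S_6$. The difference here is that Proposition~\ref{prop-cycle} also controls the action on the remaining $k-j$ roots. For $k=6$ it gives a transposition, which this subgroup lacks.
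\end{rem}

\begin{rem}
Jones \cite[Corollary~1.3]{Jones} proved that a primitive subgroup of $S_k$ containing a nontrivial cycle with at least three fixed points contains $A_k$; see \cite{ND} for an application to Jacobi polynomials. Granting this, it would suffice that $m,\ldots,m-3$ be good. Jones's theorem depends on the classification of finite simple groups, which Lemma~\ref{lem-cover} and Proposition~\ref{prop-group} allow us to avoid.
\end{rem}

\subsection{Irreducibility for Random \texorpdfstring{$n$}{n}}\label{sec-irreducible}
This part is needed only for Theorem~\ref{thm-Laguerre}. We restrict the primes dividing $m(m-1)\cdots(m-d+1)$ when $F$ has a factor of degree $d$, following the method of Schur \cite{Schur29} and Filaseta \cite{Filaseta}. The device of setting aside the term of largest valuation in a product of consecutive integers is due to Erd\H{o}s.

\begin{proof}[Proof of Proposition~\ref{prop-irreducible}]
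Fix an integer $C\geq22$ and consider the following conditions on $n$:
\begin{enumerate}
    \item[(a)] $n>\sqrt x$;
    \item[(b)] for $1\leq k\leq\kappa$, the interval $(n,n+k]$ has fewer than $k/(3C)$ bad integers;
    \item[(c)] if $1\leq t\leq\kappa$ and $r^2\mid n+t$, then $r\leq Ct^2$.
\end{enumerate}
The first two hold with probability $1-o(1)$, by Proposition~\ref{prop-sparse}. As $n+t\leq2x$, the third fails with probability at most $\sum_{t\geq1}\sum_{r>Ct^2}2/r^2\leq4/C$. Since $C$ is arbitrary, it suffices to prove irreducibility under (a)--(c), for $x$ large in terms of $C$.

Suppose that $F=F_{n,k}$ is reducible for some $k\leq\kappa$. By (b) and Proposition~\ref{prop-cycle}, $F$ has an irreducible factor of degree greater than $k-k/(3C)$. So it has a monic factor $h\in\ZZ[X]$ of degree $d\geq1$ with $3Cd<k$. We claim that if $0\leq i<d$, then every prime $p>2d$ dividing $m-i$ also divides the positive integer
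\[
    N=(k-1)(k-2)\cdots(k-3Cd).
\]

By \eqref{eq-F}, $X^{k-d+1}$ divides $F$ modulo $p$. As $F/h$ is monic of degree $k-d$, we get $p\mid h(0)$. So $h$ has a root $\theta\in\overline{\QQ}_p$ with $v_p(\theta)\geq1/d$. Since
\[
    0=\frac{F(\theta)}{F(0)}=1+\sum_{j=1}^k\frac{a_j\theta^j}{(n+1)\cdots(n+j)},
\]
there is $1\leq j\leq k$ with $v_p((n+1)\cdots(n+j))\geq j/d$. Choose $t\in[1,j]$ with $e=v_p(n+t)$ maximal. For every other $t'\in[1,j]$ we have $v_p(n+t')\leq v_p(t'-t)$, so
\[
    \frac jd\leq e+v_p\big((t-1)!\,(j-t)!\big)\leq e+\frac j{p-1}\leq e+\frac j{2d}.
\]
Hence $e\geq1$ and $t\leq j\leq2de<pe$. Now (c) gives $p^{\lfloor e/2\rfloor}\leq Cp^2e^2$. If $e>C$, this implies $3^{\lfloor e/2\rfloor-2}\leq e^3$, which is false for $e\geq22$. So $e\leq C$ and $1\leq i+t\leq3Cd$. As $p$ divides $(m-i)-(n+t)=k-(i+t)$, the claim follows.

For $0\leq i<d$, write $m-i=r_i^2q_i$ with $q_i$ squarefree. By (a) and (c) we have $q_i\geq\sqrt x/(C^2\kappa^4)$. A prime $p$ divides at most $\lceil d/p\rceil$ of the $q_i$. This bound is $1$ if $p>2d$, and it is at most $\lfloor2d/p\rfloor\leq v_p((2d)!)$ if $p\leq2d$. By the claim, $q_0\cdots q_{d-1}$ divides $(2d)!\,N$, and so
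\[
    \Big(\frac{\sqrt x}{C^2\kappa^4}\Big)^d\leq(2d)!\,N\leq\kappa^{(3C+2)d}.
\]
Thus $\sqrt x\leq C^2\kappa^{3C+6}$, which fails for large $x$ because $\kappa=x^{o(1)}$.
\end{proof}

\end{document}
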